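\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[titletoc,toc,title]{appendix}

\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{observation}{Observation}
\newtheorem{assumption}{Assumption}

\begin{document}

\title{A Solution of the Real Nonnegative Inverse Eigenvalue Problem for $5\times5$ Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\lambda_1\ge\lambda_2\ge\lambda_3\ge\lambda_4\ge\lambda_5$ be real numbers with sum $t$, and write
\[ \prod_{i=1}^5(x-\lambda_i)=(x-t)(x^4-Bx^2-Wx+G)+P . \]
We prove that these numbers are the eigenvalues of a nonnegative $5\times5$ matrix if and only if:
\begin{enumerate}
\item $\lambda_1\ge|\lambda_5|$ and $t\ge0$,
\item if $\lambda_3>t$, then $\sum_{i=1}^5\lambda_i^3\ge t^3$,
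\item if $\lambda_2+\lambda_5>t$, then the equations $h(B-h)-t^2b=G$ and $b\,(W-t^3+t(h-b))=P$ have a real solution with $b+h\le B$.
\end{enumerate}
This solves the real nonnegative inverse eigenvalue problem for $n=5$. In particular, it determines the least $t$ for which $(3+t,3,-2,-2,-2)$ is the spectrum of a nonnegative matrix, and shows that a matrix found by Meehan in 1998 is optimal.
\end{abstract}

\section{Introduction}

A list $\sigma=(\lambda_1,\dots,\lambda_n)$ of complex numbers is \emph{realizable} if it is the spectrum of an entrywise nonnegative $n\times n$ matrix. The nonnegative inverse eigenvalue problem (NIEP) asks for a description of the realizable lists. Its restriction to real lists, which goes back to Sule\u{\i}manova~\cite{Sul}, is known as RNIEP. If the matrix is also required to be symmetric one obtains SNIEP. A survey of the three problems is given in~\cite{Survey}.

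RNIEP for $n\le4$ was settled in 1978 by Loewy and London~\cite{LL}. NIEP for $n=4$ was settled by Meehan~\cite{Mee} and by Torre-Mayo et al.~\cite{TM}; see Verbeken and Ginis~\cite{VG} for a recent geometric proof. Laffey and Meehan~\cite{LM} characterized the realizable lists of five numbers with sum zero. For five real numbers with positive sum the problem has remained open~\cite{CL,JKS}.

More is known about symmetric $5\times5$ matrices. Let $\lambda_1\ge\dots\ge\lambda_5$ be the eigenvalues of such a nonnegative matrix and let $t$ be its trace. McDonald and Neumann~\cite{MN} proved that $\lambda_2+\lambda_5\le t$, and Spector~\cite{Sp} treated the case $t=0$. Loewy and Spector~\cite{LS} proved that $\lambda_3\le t$ whenever $t\ge\frac12\lambda_1$, and deduced a solution of SNIEP in that range. Further restrictions in the range $\lambda_3>t$, including a lower bound for $\sum\lambda_i^3$, are due to Loewy~\cite{Lo} and to Jin, Ke and Sui~\cite{JKS}.

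These results do not carry over to RNIEP, which differs from SNIEP~\cite{JLL}. The standard test case is the list $(3+t,3,-2,-2,-2)$. A symmetric realization requires $t\ge1$, whereas Meehan~\cite{Mee} found a nonsymmetric one for $t\ge0.519310982048\ldots$. The least admissible $t$ has not been known. The lower bound recorded by Cronin and Laffey~\cite{CL} is $0.39671\ldots$.

Here we solve RNIEP for $n=5$. A list that has the Perron property and a nonnegative sum, and that satisfies both $\lambda_3\le t$ and $\lambda_2+\lambda_5\le t$, is known to be realizable. We find what happens when either of these inequalities fails:
\begin{enumerate}
\item If $\lambda_3>t$, the list is realizable exactly when $\sum\lambda_i^3\ge t^3$.
\item If $\lambda_2+\lambda_5>t$, the list is realizable exactly when an explicit pair of quadratic equations has a solution in a half-plane. It is then realized by a matrix of the form that Meehan used for her example.
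\end{enumerate}
Lists with nonreal entries are not characterized here.

The main step is a sharp upper bound for $\det(mI-A)$, where $m$ exceeds the spectral radius of $A$, in terms of $\tr A$, $\tr A^2$ and $\tr A^3$. As in~\cite{LM,TM}, we work with the cycles of the weighted digraph of $A$. We relax the relations among the cycle weights and study a maximizer of the relaxed problem. Its support is reduced by the weight shifting argument of Motzkin and Straus~\cite{MS}. Its Lagrange multiplier plays the role of the commuting matrix in Laffey's theory of extreme matrices~\cite{Laf}.

Section~\ref{sec:prelim} fixes notation and quotes the results we need. In Section~\ref{sec:main} we state the main theorem, derive it from the determinant bound, and reduce that bound to three patterns. The patterns are treated in Sections~\ref{sec:I}, \ref{sec:II} and~\ref{sec:III}. Two computations are placed in the Appendices.

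\section{Preliminaries}\label{sec:prelim}

We write $\rho(A)$ for the spectral radius of $A$, $A[U]$ for the principal submatrix on an index set $U$, and $e_k$ for the $k$th elementary symmetric function. Let $V=\{1,\dots,5\}$. Subsets of $V$ in subscripts are written without braces.

Given a list $\sigma=(\lambda_1,\dots,\lambda_5)$, put $s_k=\sum\lambda_i^k$ and
\begin{align}
p(x)=\prod_{i=1}^5(x-\lambda_i)&=x^5-tx^4-Bx^3+k_3x^2+k_4x+k_5\nonumber\\
&=(x-t)(x^4-Bx^2-Wx+G)+P. \label{eq:p}
\end{align}
Thus $t=s_1$ and, by Newton's identities,
\begin{gather*}
B=\tfrac12(s_2-t^2),\qquad W=tB-k_3=\tfrac13(s_3-t^3),\\
G=\tfrac12B^2-\tfrac14(s_4-t^4),\qquad P=p(t).
\end{gather*}
We use the same notation for a matrix with spectrum $\sigma$.

\begin{observation}\label{obs:N}
The characteristic polynomial of
\[ N=\begin{pmatrix} t&1&0&0&0\\ b&0&1&0&0\\ 0&q&0&1&0\\ 0&0&0&0&1\\ f&e&w&h&0\end{pmatrix} \]
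is $(x^2-tx-b)(x^3-hx-w)-q(x-t)(x^2-h)-e(x-t)-f$. It equals~\eqref{eq:p} if and only if
\[ B=b+q+h,\quad W=w+tb,\quad G=h(b+q)-t^2b-e,\quad P=b(w+th-t^3)-f . \]
\end{observation}

With $e=f=0$ this is the matrix of Meehan~\cite{Mee}, as reproduced in~\cite{CL}. Given $p$ and real numbers $b,h$, let $p_{b,h}$ be the characteristic polynomial of $N$ for $q=B-b-h$, $w=W-tb$ and $e=f=0$. Then
\begin{equation}\label{eq:diff}
p_{b,h}(x)-p(x)=g(b,h)\,(x-t)+\varphi(b,h),
\end{equation}
where
\[ g(b,h)=h(B-h)-t^2b-G,\qquad \varphi(b,h)=b\,\bigl(W-t^3+t(h-b)\bigr)-P . \]

Give each vertex $i\in V$ a weight $d_i\ge0$ and each edge $ij$ a weight $\beta_{ij}=\beta_{ji}\ge0$. The \emph{matching polynomials} $M_U$, $U\subseteq V$, are defined by $M_\emptyset=1$ and
\begin{equation}\label{eq:rec}
M_U=(x-d_i)M_{U\setminus i}-\sum_{j\in U\setminus i}\beta_{ij}M_{U\setminus ij}\qquad(i\in U).
\end{equation}
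Equivalently, $M_U$ is a sum over all sets of disjoint edges in $U$, in which each edge contributes a factor $-\beta_{ij}$ and each uncovered vertex a factor $x-d_i$.

\begin{observation}\label{obs:cycles}
Let $A=(a_{ij})$ be a nonnegative $5\times5$ matrix, and put $d_i=a_{ii}$ and $\beta_{ij}=a_{ij}a_{ji}$. For $|T|\ge3$ let $c_T\ge0$ be the sum of the products of the entries of $A$ along the directed cycles with vertex set $T$. No two cycles of length at least $3$ are disjoint, so
\[ \det(xI-A[U])=M_U-\sum_{T\subseteq U,\ |T|\ge3}c_T\,M_{U\setminus T}. \]
Also, $\tr A^3=\sum_i d_i^3+3\sum_{i<j}\beta_{ij}(d_i+d_j)+3\sum_{|T|=3}c_T$.
\end{observation}

We shall use three published results. A real list has the \emph{Perron property} if its largest entry is also largest in absolute value.

\begin{theorem}[\cite{LL,Fie}]\label{th:LL}
A list of at most four real numbers with the Perron property and a nonnegative sum is the spectrum of a nonnegative symmetric matrix.
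\end{theorem}

\begin{theorem}[\cite{Fie}]\label{th:Fie}
Let $(\alpha_1,\dots,\alpha_k)$ and $(\gamma_1,\dots,\gamma_l)$ be spectra of nonnegative symmetric matrices with Perron roots $\alpha_1\ge\gamma_1$, and let $\varepsilon\ge0$. Then $(\alpha_1+\varepsilon,\gamma_1-\varepsilon,\alpha_2,\dots,\alpha_k,\gamma_2,\dots,\gamma_l)$ is the spectrum of a nonnegative symmetric matrix.
\end{theorem}

\begin{theorem}[\cite{Guo}]\label{th:Guo}
A realizable list remains realizable when its Perron root is increased.
\end{theorem}

\section{Main Theorem}\label{sec:main}

Our two main results follow. In the first one the eigenvalues of $A$ need not be real.

\begin{theorem}\label{th:bound}
Let $A$ be a nonnegative $5\times5$ matrix with characteristic polynomial~\eqref{eq:p}, and suppose that
\[ t>0,\qquad B\ge5t^2,\qquad k_3\le t^3 . \]
If $m>\rho(A)$ and $m\ge2t$, then
\[ p(m)\le\Phi:=\sup\{p_{b,h}(m): b,h\in\mathbb R,\ b+h\le B\}. \]
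\end{theorem}

\begin{theorem}\label{th:main}
Let $\sigma=(\lambda_1,\dots,\lambda_5)$ be a real list with $\lambda_1\ge\dots\ge\lambda_5$. Then $\sigma$ is the spectrum of a nonnegative $5\times5$ matrix if and only if the following hold:
\begin{enumerate}
\item\label{c1} $\lambda_1\ge|\lambda_5|$ and $t\ge0$.
\item\label{c2} If $\lambda_3>t$, then $s_3\ge t^3$.
\item\label{c3} If $\lambda_2+\lambda_5>t$, then there are real numbers $b,h$ such that
\begin{equation}\label{eq:system}
h(B-h)-t^2b=G,\qquad b\,\bigl(W-t^3+t(h-b)\bigr)=P,\qquad b+h\le B .
\end{equation}
\end{enumerate}
\end{theorem}

For $t>0$ the first equation of~\eqref{eq:system} gives $b=(h(B-h)-G)/t^2$, and the second becomes a quartic equation in $h$. So condition~\ref{c3} is decided by testing at most four roots. For $t=0$ it reads
\[ 4s_4\ge s_2^2,\qquad 12s_5-5s_2s_3+5s_3\sqrt{4s_4-s_2^2}\ge0 , \]
which are the inequalities of Laffey and Meehan~\cite{LM}.

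The list $(10,7,7,-9,-9)$ has $t=6$ and $s_3=228\ge t^3$, so it is realizable. Here $t\ge\frac12\lambda_1$ and $\lambda_3>t$. Hence the inequality of Loewy and Spector~\cite{LS} fails without symmetry.

\begin{corollary}\label{cor:meehan}
Let $t_0$ be the least $t\ge0$ for which $(3+t,3,-2,-2,-2)$ is realized by Meehan's matrix, that is, by a nonnegative $N$ with $e=f=0$. Then this list is realizable if and only if $t\ge t_0$. Moreover, $0.5193<t_0<0.5194$.
\end{corollary}

The value Meehan reports for her matrix is $0.519310982048\ldots$. The Corollary is proved in Appendix~\ref{app:meehan}. The proof of Theorem~\ref{th:main} uses two lemmas.

\begin{lemma}\label{lem:cubic}
If a nonnegative $5\times5$ matrix $A$ has real eigenvalues and $\lambda_2>t$, then $s_3\ge t^3$.
\end{lemma}

\begin{proof}
We first find disjoint sets $U,U'$ with $\rho(A[U]),\rho(A[U'])\ge\lambda_2$, by the eigenvector argument of~\cite{MN} (see also~\cite{CL}). If two diagonal blocks of the Frobenius normal form of $A$ have spectral radius at least $\lambda_2$, we take their index sets. Otherwise $\lambda_1$ and $\lambda_2$ are eigenvalues of one irreducible block, and $\lambda_1>\lambda_2$. A real eigenvector $\xi$ of this block for $\lambda_2$ is orthogonal to the positive left Perron vector, so it has entries of both signs. Let $U$ and $U'$ be its positive and negative supports. Then $A[U]\,\xi[U]\ge\lambda_2\,\xi[U]$, so $\rho(A[U])\ge\lambda_2$, and similarly for $U'$.

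Replace $U$ and $U'$ by minimal subsets on which the spectral radius exceeds $t$. Since $d_i\le t$, each has two or three elements. For $x>t$ the proper principal minors of $xI-A[U]$ are positive. So $\det(xI-A[U])$ increases on $[t,\infty)$, and it is therefore negative at $x=t$.

Put $v_i=t-d_i$ and $\omega_{ij}=v_iv_j(d_i+d_j)$. Let
\[ \omega=\min_{ij\subseteq U}\omega_{ij},\qquad \Omega=\sum_{ij\subseteq U}\beta_{ij}(d_i+d_j)+c_U , \]
with $c_U=0$ if $|U|=2$. We claim that $\Omega\ge\omega$. If $U=\{i,j\}$, this follows from $\beta_{ij}>v_iv_j$. If $U=\{1,2,3\}$, say, put $\Pi=v_1v_2v_3$. Then
\[ \Pi<\beta_{12}v_3+\beta_{13}v_2+\beta_{23}v_1+c_U . \]
We have $\omega v_k\le(d_i+d_j)\Pi$ for $\{i,j,k\}=U$, and $\omega\le\Pi$ because $d_1+d_2\le v_3$. Hence $\omega\Pi\le\Omega\Pi$. This proves the claim if $\Pi>0$, and if $\Pi=0$ then $\omega=0$.

The same applies to $U'$. By Observation~\ref{obs:cycles}, after relabeling we get $s_3\ge\sum d_i^3+3\omega_{12}+3\omega_{34}$. Since $3\omega_{ij}=t^3-d_i^3-d_j^3-(t-d_i-d_j)^3$,
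\[ s_3\ge2t^3+d_5^3-(d_3+d_4+d_5)^3-(d_1+d_2+d_5)^3\ge t^3 . \]
The last step uses the convexity of $x^3$ on $[0,\infty)$.
\end{proof}

\begin{lemma}\label{lem:region}
If condition~\ref{c1} holds and $\lambda_2+\lambda_5>t$, then
\[ \lambda_1>2t,\qquad B>5t^2,\qquad k_3\le t^3,\qquad P>0,\qquad G>0 . \]
\end{lemma}

The proof is a computation, given in Appendix~\ref{app:region}.

\begin{proof}[Proof of Theorem~\ref{th:main}, assuming Theorem~\ref{th:bound}]
Condition~\ref{c1} is clearly necessary, so we assume it. There are three cases. They are mutually exclusive, because $\lambda_2+\lambda_5>t$ means $\lambda_1+\lambda_3+\lambda_4<0$, which forces $\lambda_3<0$.

\medskip\noindent\emph{Case 1: $\lambda_3\le t$ and $\lambda_2+\lambda_5\le t$.}
It is known that $\sigma$ is realizable (see~\cite[Section~3]{LS}), and we recall the reason. If $\lambda_3\ge0$, apply Theorem~\ref{th:LL} to $(\lambda_3)$ and $(\lambda_1,\lambda_2,\lambda_4,\lambda_5)$. If $\lambda_3<0\le\lambda_2+\lambda_5$, apply it to $(\lambda_2,\lambda_5)$ and $(\lambda_1,\lambda_3,\lambda_4)$. Otherwise apply it to $(-\lambda_5,\lambda_5)$ and $(\lambda_1+\lambda_2+\lambda_5,\lambda_3,\lambda_4)$. The two Perron roots are then at most $\lambda_1$ and have sum $\lambda_1+\lambda_2$, so Theorem~\ref{th:Fie} applies.

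\medskip\noindent\emph{Case 2: $\lambda_3>t$.}
Condition~\ref{c2} is necessary by Lemma~\ref{lem:cubic}. Conversely, suppose that it holds, so $W\ge0$. We have $B>0$ since $s_2>t^2$. From $\lambda_1+\lambda_2+\lambda_4+\lambda_5<0$ we get $\lambda_4<0$, and so $P=p(t)<0$. Substituting $x=\lambda_5$ in~\eqref{eq:p} gives
\[ G=B\lambda_5^2-\lambda_5^4+W\lambda_5+\frac{P}{t-\lambda_5}<\frac{B^2}{4}. \]
By Observation~\ref{obs:N}, $\sigma$ is realized by $N$ with $b=0$, $q=h=\frac12B$, $w=W$, $e=\frac14B^2-G$ and $f=-P$.

\medskip\noindent\emph{Case 3: $\lambda_2+\lambda_5>t$.}
We use Lemma~\ref{lem:region} throughout. Suppose first that $(b,h)$ satisfies~\eqref{eq:system}, and put $q=B-b-h\ge0$ and $w=W-tb$. Then
\[ w=t(B-b)-k_3\ge t(B-b-t^2)\ge t(h-t^2),\qquad b(w+th-t^3)=P>0 . \]
If $b<0$, then $0>w+th-t^3\ge t(B-b+h-2t^2)$. So $t>0$ and $h<b+2t^2-B<b$. This gives $h(B-h)<t^2h<t^2b$, contradicting $G>0$. Hence $b>0$. Now $h(B-h)>0$, so $h>0$. Adding $w\ge t(h-t^2)$ and $w>-t(h-t^2)$ gives $w>0$. Thus $N$, with $e=f=0$, is nonnegative and realizes $\sigma$.

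Conversely, let $A$ realize $\sigma$, and assume for now that $t>0$. Let $\mathcal H$ be the half-plane $b+h\le B$, and let $\kappa_1=\lambda_1-t>t$. For $\kappa\ge\kappa_1$ the function $\Lambda_\kappa=\varphi+\kappa g$ is a quadratic in $(b,h)$ whose leading part $-tb^2+tbh-\kappa h^2$ is negative definite. So it has a unique maximizer $\pi(\kappa)$ on $\mathcal H$, which depends continuously on $\kappa$. By~\eqref{eq:diff} and Theorem~\ref{th:bound} with $m=t+\kappa$,
\[ \Lambda_\kappa(\pi(\kappa))\ge0\qquad(\kappa>\kappa_1). \]

Let $b_0=\lambda_1(\lambda_1-t)$ and $\pi_0=(b_0,B-b_0)\in\mathcal H$. The polynomial $p_{\pi_0}$ is divisible by $x^2-tx-b_0$, so it vanishes at $\lambda_1$ and at $t-\lambda_1$. Also $p(\lambda_1)=0$, and $p(t-\lambda_1)<0$ because $t-\lambda_1<\lambda_5$. By~\eqref{eq:diff}, $\Lambda_{\kappa_1}(\pi_0)=0$ and $g(\pi_0)<0$.

Consider the path in $\mathcal H$ that follows the segment from $\pi_0$ to $\pi(\kappa_1)$ and then the curve $\pi(\kappa)$. By concavity, $\Lambda_{\kappa_1}\ge0$ on the segment. So each point of the path satisfies $\varphi+\kappa g\ge0$ for some $\kappa$. If $g$ were negative along the whole path, we would have
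\[ \max_{\mathcal H}\Lambda_\kappa=\Lambda_\kappa(\pi(\kappa))\le\Lambda_{\kappa_1}(\pi(\kappa))\le\max_{\mathcal H}\Lambda_{\kappa_1}\qquad(\kappa\ge\kappa_1). \]
This is impossible, since $g(b,0)>0$ for very negative $b$, so the left side tends to infinity with $\kappa$. Hence the path contains a point with $g=0$, and there $\varphi\ge0$.

Parametrize the parabola $g=0$ by $h$. On it $B-b-h$ is a convex function of $h$, so from the point just found we can go to infinity in one of the two directions without leaving $\mathcal H$. On the way $\varphi\to-\infty$. We therefore pass a point with $\varphi=0$, which is a solution of~\eqref{eq:system}.

If $t=0$, apply this to $A+\varepsilon I$ for small $\varepsilon>0$. We showed above that solutions of~\eqref{eq:system} have $b,h>0$, so they stay bounded as $\varepsilon\to0$. Any limit point solves~\eqref{eq:system} for $\sigma$.
\end{proof}

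It remains to prove Theorem~\ref{th:bound}. From now on $A$ and $m$ satisfy its hypotheses. In the rest of this section we reduce the proof to three patterns.

\paragraph{Relaxation.}
Let $\mathcal K$ be the set of all nonnegative $(d,\beta,c)\in\mathbb R^5\times\mathbb R^{10}\times\mathbb R$ such that $M_U(m)\ge0$ for every $U\subseteq V$, and $M_V-cx^2-p$ has degree at most one. The latter condition says that
\begin{equation}\label{eq:constraints}
\sum d_i=t,\qquad \sum\beta_{ij}=B+e_2(d),\qquad c=\sum\beta_{ij}(t-d_i-d_j)-e_3(d)-k_3 ,
\end{equation}
so $\mathcal K$ is compact. On $\mathcal K$ define
\[ F=M_V(m)-c\,\min_{i<j}M_{ij}(m). \]
All principal minors of $mI-A$ are positive. By Observation~\ref{obs:cycles}, the weights of $A$, together with $c=\sum_{|T|=3}c_T$, give a point of $\mathcal K$ at which $F\ge p(m)$. So it suffices to derive a contradiction from the following assumption.

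\begin{assumption}\label{ass}
$\max_{\mathcal K}F>\Phi$.
\end{assumption}

\paragraph{Inactive constraints.}
We claim that at every maximizer of $F$,
\begin{equation}\label{eq:inactive}
M_U(m)>0\ \text{ for all }U,\qquad c>0 .
\end{equation}
The choice $b=m(m-t)$, $h=B-b$ shows that $\Phi\ge0$. So $M_V(m)\ge F>0$. By~\eqref{eq:rec}, $M_U(m)\le(m-d_i)M_{U\setminus i}(m)$, and the first assertion follows by downward induction.

Suppose that $c=0$, and let $\Sigma$ be the sum of $\beta_{ij}\beta_{kl}$ over unordered pairs of disjoint edges. For disjoint edges we have $(t-d_i-d_j)+(t-d_k-d_l)\ge t$. Since $e_k(d)\le t^k/k!$, we get from~\eqref{eq:constraints}
\[ t\,\Sigma\le\Bigl(\sum\beta_{ij}(t-d_i-d_j)\Bigr)\Bigl(\sum\beta_{ij}\Bigr)\le\tfrac76t^3\bigl(B+\tfrac12t^2\bigr). \]
The terms of degree at most one in $M_V$ contribute to $M_V(m)$ at most
\[ m\,e_4(d)-\sum\beta_{ij}\,(m\,e_2-e_3)(d_k:k\ne i,j)+m\Sigma\le m\bigl(e_4(d)+\Sigma\bigr)\le m\bigl(\tfrac76t^2B+\tfrac58t^4\bigr). \]
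Compare this with $p_{b,h}$ for $b=h=\frac12B$. There $w=\frac12tB-k_3\ge\frac12tB-t^3>0$, and the terms of degree at most one contribute
\[ m\bigl(\tfrac14B^2+tw\bigr)+\tfrac12Bw\ge m\bigl(\tfrac74t^2B-t^4\bigr). \]
This is larger, because $B\ge5t^2$. The other terms of the two polynomials agree, so $F<\Phi$. This contradiction proves~\eqref{eq:inactive}.

\paragraph{Zero patterns.}
Call $\{i,j\}$ a \emph{best pair} of a maximizer if $M_{ij}(m)$ is minimal. Label the vertices so that $\{1,2\}$ is a best pair, and put
\[ Z=M_V-cM_{12}. \]
We have $Z(m)\le F$ throughout $\mathcal K$, with equality at our maximizer. So this point also maximizes $Z(m)$ on $\mathcal K$.

Take a maximizer with as few positive edge weights as possible. Suppose that two edges of positive weight, both different from $12$, share a vertex. Shift weight from one to the other, keep $d$ and the other edge weights fixed, and let $c$ follow~\eqref{eq:constraints}. Along this line $M_{12}$ is constant, while $M_V$ and $c$ are affine in the amount shifted. Hence $Z(m)$ is affine. By~\eqref{eq:inactive} small shifts in both directions stay in $\mathcal K$, so $Z(m)$ is constant. Every point of the line that lies in $\mathcal K$ is then a maximizer of $F$ and satisfies~\eqref{eq:inactive}. We may therefore continue until one of the two weights vanishes, which contradicts minimality.

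Thus the edges of positive weight other than $12$ are pairwise disjoint. After permuting the labels within $\{1,2\}$ and within $\{3,4,5\}$, one of the following holds:
\begin{description}
\item[Pattern I.] No edge of positive weight joins $\{1,2\}$ to $\{3,4,5\}$.
\item[Pattern II.] $\beta_{23}>0$, and all edge weights other than $\beta_{12},\beta_{23},\beta_{45}$ vanish.
\item[Pattern III.] $\beta_{13},\beta_{24}>0$, and all edge weights other than $\beta_{12},\beta_{13},\beta_{24}$ vanish.
\end{description}

\paragraph{Multipliers.}
Consider any maximizer, with best pair $\{1,2\}$. For $U\ne V$ put $Z_U=M_U-cM_{U\setminus345}$ if $U\supseteq\{3,4,5\}$, and $Z_U=M_U$ otherwise. Then
\[ \frac{\partial Z}{\partial d_i}=-Z_{V\setminus i},\qquad \frac{\partial Z}{\partial\beta_{ij}}=-Z_{V\setminus ij},\qquad \frac{\partial Z}{\partial c}=-Z_{12}. \]
These polynomials have degrees $4$, $3$ and $2$. The equality constraints fix the coefficients of $x^4$, $x^3$ and $x^2$ in $Z$. Since some $d_i$, some $\beta_{ij}$ and $c$ are positive, the gradients of the active constraints are linearly independent, and the Karush--Kuhn--Tucker conditions hold.

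Let $L$ be evaluation at $m$ plus the combination of these three coefficients given by the multipliers. It is a linear functional on the polynomials of degree at most $4$, with $L(1)=1$ and $L(x)=m$. Writing $y_U=L(Z_U)$, we have
\begin{equation}\label{eq:KKT}
\begin{aligned}
&y_{12}=0,\\
&y_{V\setminus ij}\ge0,\ \text{ with equality if }\beta_{ij}>0,\\
&y_{V\setminus i}\ge0,\ \text{ with equality if }d_i>0 .
\end{aligned}
\end{equation}
We use the notation
\[ u_i=m-d_i\ge t,\qquad \alpha=d_1+d_2,\qquad \tau=t-\alpha,\qquad Q=M_{12}=x^2-\alpha x-b,\qquad z=Q(m)>0 , \]
where now $b=\beta_{12}-d_1d_2$. Since $M_{ij}-Q$ has degree at most one and $\{1,2\}$ is a best pair,
\begin{equation}\label{eq:yij}
y_{ij}=M_{ij}(m)-z\ge0 .
\end{equation}

The next three sections show that, under Assumption~\ref{ass}, no maximizer has any of the three patterns with respect to any best pair. This will prove Theorem~\ref{th:bound}.

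\section{Pattern I}\label{sec:I}

\begin{lemma}\label{lem:I}
No maximizer has pattern I.
\end{lemma}

\begin{proof}
Here $Z=QC$, where $C=M_{345}-c=x^3-\tau x^2-c_1x-c_0$. Comparing coefficients with those of $p$ gives $c_1=B-b+\alpha\tau$ and $c_0=\alpha c_1+\tau b-k_3$. Substituting these and $b=m^2-\alpha m-z$, we obtain
\begin{equation}\label{eq:XD}
Z(m)=z\,\bigl(X(\alpha)-D(\alpha)z\bigr),
\end{equation}
where, with $\tau=t-\alpha$,
\[ X(\alpha)=2m^3-2\tau m^2-(B+\alpha^2)m-\alpha(B+\alpha\tau)+k_3,\qquad D(\alpha)=m+\alpha-\tau>0 . \]
The derivative of $X/\sqrt D$ with respect to $\alpha$ is $(X'D-X)/D^{3/2}$. For $0\le\alpha\le t$,
\begin{align*}
X'D-X&=\tau B-k_3+\alpha^3-2\alpha^2\tau+2\alpha\tau^2\\
&\ge5\tau t^2-t^3+\alpha^3-2\alpha^2\tau+2\alpha\tau^2=9\alpha\tau^2+4\tau^3\ge0 .
\end{align*}
So $X/\sqrt D$ is nondecreasing on $[0,t]$. Since $z>0$ and $Z(m)>0$, we have $X(\alpha)>0$. Therefore
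\[ Z(m)\le\frac{X(\alpha)^2}{4D(\alpha)}\le\frac{X(t)^2}{4D(t)} . \]
Identity~\eqref{eq:XD}, with $\alpha=t$, also applies to the polynomials $p_{b',B-b'}$. So the right side equals $p_{b',B-b'}(m)$ for the $b'$ defined by $m^2-tm-b'=X(t)/(2D(t))$. This contradicts Assumption~\ref{ass}.
\end{proof}

\section{Pattern II}\label{sec:II}

Suppose that a maximizer has pattern II. We shall show that the whole trace is carried by $d_1$. Put
\[ q=\beta_{23}>0,\qquad \delta=d_3,\qquad \gamma=d_4+d_5,\qquad S=M_{45}=x^2-\gamma x-h,\qquad y=y_{45}, \]
where $h=\beta_{45}-d_4d_5$. Also put $a=\alpha-\gamma$ and $a'=\alpha-\delta$. Then $\tau=\gamma+\delta$ and
\begin{equation}\label{eq:ZII}
Z=(x-\delta)QS-cQ-q(x-d_1)S .
\end{equation}

\begin{lemma}\label{lem:IIa}
We have $y>0$, $d_1>\delta$, $a>0$ and $y_{123}=0$. Moreover,
\begin{gather}
u_1(y+q)=az, \label{eq:yq}\\
\beta_{45}=q+\beta_{12}\Bigl(1+\frac a{u_1}\Bigr)+(d_2-d_4)(d_2-d_5). \label{eq:b45}
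\end{gather}
\end{lemma}

\begin{proof}
Since $q>0$ and $Z_{145}=(x-d_1)S$, \eqref{eq:KKT} gives $L(xS)=d_1y$. Hence
\begin{equation}\label{eq:y345}
0\le y_{345}=L\bigl((x-\delta)S-c\bigr)=(d_1-\delta)y-c .
\end{equation}
As $c>0$ and $y\ge0$, we get $y>0$ and $d_1>\delta$.

The polynomial $(x-\gamma)Q-(x-\alpha)S$ has degree at most one, so $L$ evaluates it at $m$. Using $L(Q)=0$ and $S(m)=z+y$, we get
\[ L(xQ)-(d_1-\alpha)y=(m-\gamma)z-(m-\alpha)(z+y), \]
that is, $L(xQ)=az-u_1y$. Since $Z_{123}=(x-\delta)Q-q(x-d_1)$,
\[ 0\le y_{123}=L(xQ)-qu_1=az-u_1(y+q). \]
In particular $a>0$. Substituting $z=u_1u_2-\beta_{12}$, $y=u_4u_5-\beta_{45}-z$ and $a=u_4+u_5-u_1-u_2$ gives
\[ \frac{y_{123}}{u_1}=\beta_{45}-q-\beta_{12}\Bigl(1+\frac a{u_1}\Bigr)-(d_2-d_4)(d_2-d_5). \]
If $\beta_{45}=0$, then $q+\beta_{12}\ge B$ by~\eqref{eq:constraints}, and the right side is at most $t^2-B<0$. So $\beta_{45}>0$. By~\eqref{eq:KKT}, $y_{123}=0$, which gives \eqref{eq:yq} and~\eqref{eq:b45}.
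\end{proof}

\begin{lemma}\label{lem:IIb}
We have $d_2=0$. If $\beta_{12}=0$, then $q\ge2t^2$.
\end{lemma}

\begin{proof}
If $\beta_{12}=0$, then $q+\beta_{45}\ge B\ge5t^2$, while $\beta_{45}\le q+t^2$ by~\eqref{eq:b45}. This gives the second assertion.

From $Z_{1345}=(x-d_1)Z_{345}$ and $Z_{2345}=(x-d_2)Z_{345}-qS$ we obtain
\[ y_{1345}-y_{2345}=qy-(d_1-d_2)y_{345}. \]
If $\beta_{12}>0$, then $y_{345}=0$. If $\beta_{12}=0$, then $(d_1-d_2)y_{345}\le t^2y<qy$ by~\eqref{eq:y345}. In both cases $y_{1345}>y_{2345}\ge0$, so $d_2=0$ by~\eqref{eq:KKT}.
\end{proof}

We now have $d_1=\alpha>0$, $b=\beta_{12}\ge0$ and $a'>0$. Write $u=u_1=m-\alpha$. Since $d_1>0$, we have $y_{2345}=0$. Also
\[ Z_{1245}-Z_{2345}=QS-\bigl(x(x-\delta)-q\bigr)S+cx=(q-b-a'x)S+cx , \]
and so
\begin{equation}\label{eq:y1245}
y_{1245}=y(q-b-a'\alpha)+cm .
\end{equation}
Next, $y_{123}=0$ gives $L(xQ)=qu$ and $y_{1234}=y_{1235}=L(xZ_{123})$. Using $L(x^2-\alpha x)=b$, we find
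\[ L(xZ_{123})=L(x^2Q)-\delta qu-qb,\qquad y_{1245}=L(QS)=L(x^2Q)-\gamma qu . \]
Therefore
\begin{equation}\label{eq:y1234}
y_{1234}=y_{1235}=y_{1245}+q\bigl((\gamma-\delta)u-b\bigr).
\end{equation}

\begin{lemma}\label{lem:IIc}
We have $d_3=d_4=d_5=0$.
\end{lemma}

\begin{proof}
By~\eqref{eq:KKT} it suffices to show that $y_{1245}>0$ and $y_{1234}=y_{1235}>0$.

If $b=0$, then $q\ge2t^2>a'\alpha$, so $y_{1245}>0$ by~\eqref{eq:y1245}. Hence $\delta=0$, and $y_{1234}>0$ by~\eqref{eq:y1234}.

Now let $b>0$. Then $y_{345}=0$, that is, $c=a'y$. Put
\[ r=\frac bu,\qquad E=a'u+q-b=q-u(r-a'). \]
By~\eqref{eq:y1245}, $y_{1245}=yE$. Since $z=mu-b$, equations \eqref{eq:yq} and~\eqref{eq:b45} become
\begin{equation}\label{eq:two}
au=y+q+ar-a\alpha,\qquad h=b+q+ar .
\end{equation}
The coefficients of $x^3$ and $x^2$ in~\eqref{eq:ZII} are given by
\begin{align*}
B&=b+q+h-\alpha\gamma-\alpha\delta-\gamma\delta,\\
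k_3&=(\alpha+\delta)h+\tau b+(\alpha+\gamma)q-\alpha\gamma\delta-c .
\end{align*}
With~\eqref{eq:two}, the hypotheses $B\ge5t^2$ and $k_3\le t^3$ yield
\begin{gather}
2b+2q+ar\ge5t^2+\alpha\gamma, \label{eq:H1}\\
a'y\ge(t+\delta)b+(t+\alpha)q+(\alpha+\delta)ar-\alpha\gamma\delta-t^3 . \label{eq:H2}
\end{gather}
Note that $t+\delta-a=2\tau$ and $a+a'=2\alpha-\tau$. Using \eqref{eq:two}, \eqref{eq:H2} and~\eqref{eq:H1} in turn,
\begin{align*}
aE&=a'(y+q+ar-a\alpha)+a(q-b)\\
&\ge2\tau b+4\alpha q+2\alpha ar-aa'\alpha-\alpha\gamma\delta-t^3\\
&=\tau(2b+2q+ar)+(a+a')(2q+ar)-aa'\alpha-\alpha\gamma\delta-t^3\\
&\ge(a+a')\bigl(2q+a(r-a')\bigr)+\bigl[(\alpha-\tau)aa'+5\tau t^2-t^3\bigr].
\end{align*}
Since $aa'=\alpha(\alpha-\tau)+\gamma\delta$, the bracket equals $8\alpha\tau^2+4\tau^3+(\alpha-\tau)\gamma\delta$. This is nonnegative, as $\gamma\delta\le\tau^2$. Substituting $r-a'=(q-E)/u$, we conclude that
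\begin{equation}\label{eq:E}
aE\ge(a+a')\Bigl(2q+\frac au\,(q-E)\Bigr).
\end{equation}
This cannot hold with $E\le0$. So $y_{1245}=yE>0$, and $\delta=0$.

Now $a'=\alpha\ge a$, and $a\le t\le u$. If $E<2q$, the right side of~\eqref{eq:E} would exceed $2aq$, which is a contradiction. Hence $E\ge2q$.

Since $a>0$ and $\delta=0$, we have $\alpha>\frac12t$. By~\eqref{eq:H1}, $t^3\le\frac15t(2b+2q+ar)$. So~\eqref{eq:H2} gives
\[ \alpha y\ge\tfrac35tb+\bigl(\tfrac35t+\alpha\bigr)q+\bigl(\alpha-\tfrac15t\bigr)ar>\tfrac12\alpha b . \]
Thus $yE>qb$, and by~\eqref{eq:y1234}, $y_{1234}=yE+q(\gamma u-b)>0$.
\end{proof}

\begin{corollary}\label{cor:II}
No maximizer has pattern II.
\end{corollary}

\begin{proof}
By Lemmas \ref{lem:IIb} and~\ref{lem:IIc}, $d=(t,0,0,0,0)$. So~\eqref{eq:ZII} reads
\[ Z=(x^2-tx-b)(x^3-hx-c)-q(x-t)(x^2-h), \]
and~\eqref{eq:constraints} gives $q=B-b-h$ and $c=W-tb$. Thus $Z=p_{b,h}$ with $b+h\le B$, contradicting Assumption~\ref{ass}.
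\end{proof}

\section{Pattern III}\label{sec:III}

\begin{lemma}\label{lem:III}
No maximizer has pattern III.
\end{lemma}

\begin{proof}
Since $\beta_{13}>0$, we have $y_{245}=0$. Here $Z_{245}=(x-d_5)M_{24}$ and $Z_{124}=(x-d_1)M_{24}-\beta_{12}(x-d_4)$. So $y_{124}\ge0$ becomes
\begin{equation}\label{eq:III}
(d_5-d_1)\,y_{24}\ge\beta_{12}u_4 .
\end{equation}

Suppose first that $\beta_{12}=0$, so the only edges of positive weight are $13$ and $24$. If $y_{24}=0$, then $\{2,4\}$ is a best pair by~\eqref{eq:yij}, and with respect to it the maximizer has pattern I. Otherwise $d_5\ge d_1$, so $M_{25}(m)=u_2u_5\le u_1u_2=z$. Then $\{2,5\}$ is a best pair, and with respect to it the maximizer has pattern II. These are excluded by Lemma~\ref{lem:I} and Corollary~\ref{cor:II}.

Now let $\beta_{12}>0$. By~\eqref{eq:yij},
\[ 0\le y_{24}=u_2(d_1-d_4)+\beta_{12}-\beta_{24}. \]
If $d_1\le d_4$, then $y_{24}<\beta_{12}$. This contradicts~\eqref{eq:III}, because $d_5-d_1\le t\le u_4$. So $d_1>d_4$, and by symmetry $d_2>d_3$. In particular $d_1,d_2>0$, and
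\[ y_{45}=u_4u_5-z>u_1u_5-z=y_{15}\ge0 . \]

We have
\begin{align*}
Z=(x-d_5)\bigl[&(x-d_3)(x-d_4)Q-\beta_{13}(x-d_2)(x-d_4)\\
&-\beta_{24}(x-d_1)(x-d_3)+\beta_{13}\beta_{24}\bigr]-cQ .
\end{align*}
Replace $d_1,d_2,\beta_{13},\beta_{24}$ by $d_1+\varepsilon$, $d_2-\varepsilon$, $\beta_{13}+\zeta$, $\beta_{24}-\zeta$. Adjust $\beta_{12}$ so that $Q$ is unchanged, and adjust $c$ so that~\eqref{eq:constraints} holds. For all small $\varepsilon$ and $\zeta$ the new point lies in $\mathcal K$.

The change in $Z$ has degree at most one, so the change in $Z(m)$ is obtained by applying $L$ to it. The adjustment of $c$ contributes nothing, since $L(Q)=0$. Hence $Z(m)$ changes by a linear function of $(\varepsilon,\zeta)$ plus
\[ -(y_{35}+y_{45})\,\varepsilon\zeta-u_5\zeta^2 . \]
As $y_{35}+y_{45}>0$, this quadratic form is indefinite. So the point is not a local maximizer of $Z(m)$, a contradiction.
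\end{proof}

Lemma~\ref{lem:I}, Corollary~\ref{cor:II} and Lemma~\ref{lem:III} show that Assumption~\ref{ass} is false. This completes the proof of Theorem~\ref{th:bound}, and with it that of Theorem~\ref{th:main}.

\begin{appendices}

\section{Proving Lemma~\ref{lem:region}}\label{app:region}

Put $\mu_i=-\lambda_i$ for $i=3,4,5$. The hypotheses give
\[ \mu_5+t<\lambda_2\le\lambda_1<\mu_3+\mu_4 . \]
Hence the numbers $\xi_i=\mu_3+\mu_4+\mu_5-2\mu_i-t$, $i=3,4,5$, are positive. Let $e_k=e_k(\xi)$. Then $\mu_i=t+\frac12(e_1-\xi_i)>t$, and so $\lambda_1\ge\lambda_2>2t$. Therefore $s_2>11t^2$, that is, $B>5t^2$.

The elementary symmetric functions of $\mu=(\mu_3,\mu_4,\mu_5)$ are
\begin{align*}
e_1(\mu)&=3t+e_1,\\
e_2(\mu)&=3t^2+2te_1+\tfrac14(e_1^2+e_2),\\
e_3(\mu)&=t^3+t^2e_1+\tfrac14t(e_1^2+e_2)+\tfrac18(e_1e_2-e_3).
\end{align*}
Also $\lambda_1+\lambda_2=4t+e_1$, so $\lambda_1\lambda_2\le\frac14(4t+e_1)^2$. Hence
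\begin{align*}
k_3&=e_3(\mu)-(\lambda_1+\lambda_2)e_2(\mu)+\lambda_1\lambda_2e_1(\mu)\\
&\le e_3(\mu)-(4t+e_1)e_2(\mu)+\tfrac14(4t+e_1)^2e_1(\mu)\\
&=t^3-\tfrac34te_2-\tfrac18(e_1e_2+e_3)\le t^3 .
\end{align*}

Finally, $P=(\lambda_1-t)(\lambda_2-t)\prod_i(\mu_i+t)>0$. Suppose $t>0$. For $j=1,2$ and $i=3,4,5$,
\[ (\lambda_j-t)(\mu_i+t)-\lambda_j\mu_i=t(\lambda_j-\mu_i-t)>0 , \]
so $tG=p(t)-p(0)>0$. If $t=0$, then
\[ G=p'(0)=p(0)\Bigl(\frac1{\mu_3}+\frac1{\mu_4}+\frac1{\mu_5}-\frac1{\lambda_1}-\frac1{\lambda_2}\Bigr)>0 . \]

\section{The list $(3+t,3,-2,-2,-2)$}\label{app:meehan}

We prove Corollary~\ref{cor:meehan}. For $0\le t<1$ the list falls under Case~3 of the proof of Theorem~\ref{th:main}. So it is realizable if and only if Meehan's matrix realizes it. The solutions of~\eqref{eq:system} are bounded, so the set of such $t$ is closed in $[0,1)$. By Theorem~\ref{th:Guo}, it remains to show that the list is realizable for $t=0.5194$ and not for $t=0.5193$.

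We have
\begin{gather*}
B=3t+15,\qquad W=3t^2+9t+10,\\
G=60+18t-9t^2-3t^3,\qquad P=3(3-t)(t+2)^3 .
\end{gather*}
Put $\eta=h-\frac12B$ and
\[ b_*=\frac{12t^3+45t^2+18t-15}{4t^2},\qquad K=10+\tfrac{33}2t+\tfrac92t^2-t^3 . \]
The two equations of~\eqref{eq:system} become
\[ b=b_*-\frac{\eta^2}{t^2},\qquad b(K-tb)+t\eta b=P . \]

Let $t=0.5193$. Then $b_*=7.56765\ldots$, $K=19.64193\ldots$ and $P=118.9967\ldots$. A solution of~\eqref{eq:system} would have $0<b\le b_*$. By the concavity of $b(K-tb)$,
\begin{align*}
b(K-tb)+t\eta b&\le b_*(K-tb_*)-\frac{K-2tb_*}{t^2}\,\eta^2+tb_*|\eta|\\
&\le118.904-43.6\,\eta^2+3.93\,|\eta|<118.993<P .
\end{align*}
So the list is not realizable.

Let $t=0.5194$, and take $\eta=0.045$ and $b=b_*-\eta^2/t^2=7.5641\ldots$. Then
\[ b(K-tb)+t\eta b>119.04>119.01>P . \]
So $g(b,h)=0$ and $\varphi(b,h)>0$. The numbers $h$, $q=B-b-h$ and $w=W-tb$ are positive. By Observation~\ref{obs:N}, the list is realized by $N$ with $e=0$ and $f=\varphi(b,h)$.

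\end{appendices}

\end{document}
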